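\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Ric}{\mathrm{Ric}}

\begin{document}
\title{\textbf{The structure of compact anti-quasi-Sasakian manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
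We prove a structure theorem for compact anti-quasi-Sasakian (aqS) manifolds of maximal rank. With no regularity or curvature assumption, they are exactly the Boothby-Wang bundles over hyperk\"ahler orbifolds, and a change of metric makes them double aqS-Sasakian. In dimension five they are finitely covered by a Heisenberg nilmanifold or by $\#k(S^2\times S^3)$, $2\le k\le21$, and all these manifolds occur. More generally, a decomposition of Beauville-Bogomolov type holds for every compact, non cok\"ahler, aqS manifold with vanishing first Chern class. In lower rank the class contains new homotopy types: in every odd dimension $d\ge5$ there are compact aqS manifolds not homotopy equivalent to any compact quasi-Sasakian manifold, and there are simply connected ones for $d\ge21$. Finally, we determine the local structure of all $\eta$-Einstein aqS manifolds, and we show that complete aqS manifolds with nonnegative Ricci curvature are cok\"ahler.
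\end{abstract}

{\noindent\small\textbf{MSC (2020):} Primary: 53C15, 53C25, 53D15. Secondary: 53C26, 57R18.

\noindent\textbf{Keywords and phrases:} anti-quasi-Sasakian manifold, quasi-Sasakian manifold, hyperk\"ahler orbifold, Beauville-Bogomolov decomposition, null Sasakian structure, $\eta$-Einstein.}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

An almost contact metric manifold $(M,\f,\xi,\eta,g)$ is transversely K\"ahler if $(\f,g)$ descends to a K\"ahler structure on the local orbit spaces of $\xi$. When $d\eta$ is $\f$-invariant one obtains the quasi-Sasakian manifolds of D.~E.~Blair \cite{Blair}, which include the Sasakian and the cok\"ahler ones. The complementary case, in which $d\eta$ is $\f$-anti-invariant, was singled out by D.~Di Pinto and G.~Dileo \cite{DD} under the name of \textit{anti-quasi-Sasakian} (aqS) manifolds. The structure has maximal rank when $\eta$ is a contact form. The model examples are the \textit{double aqS-Sasakian} manifolds, whose transverse geometry is hyperk\"ahler.

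The known global results mostly require additional hypotheses. In \cite{DD} the Boothby-Wang theorem assumes that $\xi$ is regular with compact orbits, the hyperk\"ahler structure is obtained when the $\xi$-sectional curvature is constant, and the local splitting theorem assumes that the canonical connection has parallel torsion. Di Pinto \cite{DiPinto} classified the nilpotent Lie groups of maximal rank, excluded compact homogeneous manifolds of maximal rank, and proved that $b_2>0$ for every compact aqS manifold. Two basic questions remain. Which compact manifolds carry an aqS structure of maximal rank? Does the aqS condition produce any manifold that is not already quasi-Sasakian?

Our main result answers the first question. We show that on a compact aqS manifold the Reeb flow is periodic as soon as $\eta$ is contact at a single point (Theorem \ref{Thm:periodic}). In maximal rank, keeping $(\f,\xi,\eta)$ fixed, one can then change the metric so that the structure becomes double aqS-Sasakian. Hence \textit{compact aqS manifolds of maximal rank are precisely the Boothby-Wang bundles over hyperk\"ahler orbifolds} (Theorem \ref{Thm:maximal}). This extends to structures of any rank under the topological assumption that the real first Chern class of $\D=\ker\eta$ vanishes. If such a manifold is not cok\"ahler, its rank is constant and it is finitely covered by a product
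\[N\times Y,\]
where $N$ is double aqS-Sasakian and $Y$ is K\"ahler with trivial canonical bundle (Theorem \ref{Thm:decomposition}). In maximal rank we deduce the form of the fundamental group and of the universal cover. In dimension five we obtain the complete list of the manifolds up to finite covers: the Heisenberg nilmanifolds, and $\#k(S^2\times S^3)$ with $2\le k\le21$ (Theorem \ref{Thm:five}). In higher dimension an explicit list would require the classification of irreducible hyperk\"ahler orbifolds, which we do not address.

The regular case of Theorem \ref{Thm:maximal} is close to an observation in \cite[\S2.2]{DD}, based on \cite{Beauville}. The passage to the general case rests on the fact that the structure admits no nonconstant Hamiltonian for its automorphisms (Lemma \ref{Lemma:aut}). We combine it with theorems of A.~El Kacimi-Alaoui \cite{ElKacimi} and F.~Campana \cite{Campana} and, in dimension five, with the classification of simply connected null Sasakian manifolds \cite{BGM,Kollar,CMST}.

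It follows that in maximal rank the second question has a negative answer. In lower rank the answer is positive. In every odd dimension at least $21$ we construct a compact simply connected aqS manifold whose real cohomology algebra is not that of a compact quasi-Sasakian manifold (Theorem \ref{Thm:simply}). The construction adapts an idea from C.~Voisin's solution of the Kodaira problem \cite{Voisin}. Aspherical aqS manifolds not homotopy equivalent to quasi-Sasakian ones exist in every odd dimension at least $5$ (Theorem \ref{Thm:aspherical}).

The last section concerns the Ricci tensor, and compactness is not assumed there. We prove that a non cok\"ahler $\eta$-Einstein aqS manifold is locally, up to homothety, the product of a double aqS-Sasakian manifold and a K\"ahler-Einstein manifold (Theorem \ref{Thm:eta}). In \cite{DD} this problem was treated for transversely Einstein metrics. We also show that an aqS manifold is cok\"ahler if it is complete with $\Ric\ge0$, or if it is locally symmetric.

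\section{Preliminaries}
\subsection{Review of anti-quasi-Sasakian structures}

Manifolds are connected and without boundary. We follow the conventions of \cite{DD}, where the facts in this subsection are proved.

An almost contact metric manifold $(M^{2m+1},\f,\xi,\eta,g)$, with fundamental form $\Phi=g(\cdot,\f\cdot)$, is aqS if $d\Phi=0$ and $N_\f=2d\eta\otimes\xi$. Equivalently, it is transversely K\"ahler and
\begin{equation}\label{eq:anti}
d\eta(\f X,\f Y)=-d\eta(X,Y).
\end{equation}
Thus an aqS structure amounts to a nowhere vanishing vector field $\xi$, a transverse K\"ahler structure for its foliation, and a $1$-form $\eta$ such that $\eta(\xi)=1$ and $d\eta$ is basic of type $(2,0)+(0,2)$. In particular, a principal circle bundle over a K\"ahler manifold is aqS whenever it has a connection whose curvature is of this type.

The flow of $\xi$, called the Reeb flow, preserves the whole structure. The operator $\psi=-\nabla\xi$ is skew-symmetric, anticommutes with $\f$, and satisfies $d\eta=2g(\cdot,\psi\cdot)$. Its rank at each point is a multiple of $4$. If this rank is constantly $4p$, the structure is said to have rank $4p+1$. The manifold is cok\"ahler if and only if $\psi=0$.

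We identify basic tensors with their projections on the local K\"ahler quotients, whose Levi-Civita connection and Ricci tensor are denoted by $\nabla^T$ and $\Ric^T$. By \cite[Proposition 4.10]{DD}, for $X,Y\in\D$,
\begin{equation}\label{eq:Ric}
\Ric(\xi,\xi)=|\psi|^2,\quad \Ric(\xi,X)=0,\quad \Ric(X,Y)=\Ric^T(X,Y)-2g(\psi X,\psi Y).
\end{equation}
The condition $\nabla^T\psi=0$ is the same as $\bar\nabla\psi=0$, where $\bar\nabla$ is the canonical connection of \cite[\S5]{DD}.

A double aqS-Sasakian structure consists of three almost contact metric structures $(\f_i,\xi,\eta,g)$ satisfying the quaternionic identities, with $d\Phi_1=d\Phi_2=0$ and $d\eta=2\Phi_3$. The first two are aqS, the third one is Sasakian, and the transverse geometry is hyperk\"ahler \cite[Theorem 3.4]{DD}. If an aqS structure satisfies $\psi^2|_\D=-I$, then $(\f\psi,\f,\psi,\xi,\eta,g)$ is double aqS-Sasakian \cite[Theorem 4.7]{DD}.

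\subsection{The transverse holomorphic 2-form}

On an aqS manifold we set
\[\sigma=d\eta-i\,d\eta(\f\cdot,\cdot).\]
By \eqref{eq:anti} this is a basic form of type $(2,0)$ with real part $d\eta$. Since $d\sigma+d\bar\sigma=0$ and the two summands have no bidegree in common, $d\sigma=0$. In particular $\sigma$ is transversely holomorphic. We write $\Delta=\operatorname{tr}\nabla^2$. As the Reeb orbits are geodesics, $\Delta$ agrees on basic functions with the Laplacian of the local quotients.

\begin{lemma}
For every aqS manifold and every local orthonormal frame $\{e_i\}$ of $\D$,
\begin{align}
\tfrac12\Delta|\psi|^2&=|\nabla^T\psi|^2+2\sum_i\Ric^T(\psi e_i,\psi e_i)\label{eq:Bochner}\\
&=|\nabla^T\psi|^2+2\sum_i\Ric(\psi e_i,\psi e_i)+4|\psi^2|^2.\label{eq:Bochner2}
\end{align}
\end{lemma}
\begin{proof}
On a K\"ahler manifold holomorphic forms are coclosed, so $d\eta$ is harmonic on the local quotients. The curvature operator of a K\"ahler metric annihilates the forms of type $(2,0)+(0,2)$. Hence only the Ricci term survives in the Weitzenb\"ock formula for $2$-forms, which gives \eqref{eq:Bochner}. The second equality follows from \eqref{eq:Ric}.
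\end{proof}

\subsection{Basic cohomology and orbifolds}

Let $M$ be compact and either aqS or quasi-Sasakian, and let $H^*_B$ be the real basic cohomology of the Reeb foliation. By the Gysin sequence, the kernel of $H^2_B\to H^2(M,\R)$ is spanned by $[d\eta]_B$. Since $\eta\wedge\Phi^m$ is a volume form, $[\Phi^m]_B\ne0$, so the foliation is homologically orientable and the following theorem applies.

\begin{theorem}[El Kacimi-Alaoui \cite{ElKacimi}]\label{Thm:ElK}
There is a Hodge decomposition $H^k_B\otimes\C=\bigoplus_{r+s=k}H^{r,s}_B$. If the basic first Chern class $c_1^B\in H_B^{1,1}$ vanishes, then $[\Phi]_B$ contains the fundamental form of a Ricci-flat transverse K\"ahler metric.
\end{theorem}

Suppose that the Reeb flow is periodic. After a homothetic deformation its period is $1$. Then $X=M/\xi$ is a compact K\"ahler orbifold, and $M\to X$ is a principal circle orbibundle with connection form $\eta$. Up to sign, $d\eta$ represents its Euler class, which is rational. We refer to \cite[Chapter 4]{BG} for these notions.

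\begin{theorem}[Campana {\cite[\S6]{Campana}}]\label{Thm:Campana}
Let $X$ be a compact K\"ahler orbifold with vanishing real first Chern class, whose local groups contain no complex reflections. Then a finite orbifold cover of $X$ is biholomorphic to $T\times X_1\times\dots\times X_l$, where $T$ is a complex torus and each $X_j$ is simply connected as an orbifold and has a K\"ahler metric with holonomy $SU(m_j)$ or $Sp(m_j/2)$, $m_j=\dim_\C X_j\ge2$.
\end{theorem}

The factors $X_j$ have trivial canonical bundle and no nonzero holomorphic $1$-forms. A nonzero holomorphic $2$-form on $X_j$ is nondegenerate, and exists only if the holonomy is $Sp(m_j/2)$. In this case $X_j$ is called an irreducible hyperk\"ahler orbifold.

\section{The Reeb flow of a compact aqS manifold}

An infinitesimal automorphism $V$ of a Sasakian manifold is determined by its Hamiltonian $\eta(V)$, and nonconstant Hamiltonians are the source of irregular Sasakian structures. In the aqS case they do not exist.

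\begin{lemma}\label{Lemma:aut}
Let $M$ be a compact aqS manifold and $V$ a vector field whose flow preserves $(\f,\xi,\eta)$. Then $\eta(V)$ is constant and $d\eta(V,\cdot)=0$.
\end{lemma}
\begin{proof}
Put $u=\eta(V)$. From $\Lie_V\eta=0$ we get $du=-d\eta(V,\cdot)$. From $\Lie_V\sigma=0$ and $d\sigma=0$ we get that $\sigma(V,\cdot)$ is closed. This form vanishes on $\xi$, so it is basic. It has type $(1,0)$ and real part $-du$. Hence $u$ is locally the real part of a holomorphic function on a local quotient. Since $M$ is compact, $u$ is constant by the maximum principle.
\end{proof}

The following immediate consequence extends \cite[Theorem 1.1]{DiPinto} to any rank.

\begin{corollary}
Every compact homogeneous aqS manifold is cok\"ahler.
\end{corollary}

\begin{theorem}\label{Thm:periodic}
Let $M^{2m+1}$ be a compact aqS manifold satisfying one of the following conditions:
\begin{itemize}
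\item[(a)] $\eta\wedge(d\eta)^m\ne0$ at some point;
\item[(b)] $M$ is not cok\"ahler and $\Ric^T\le0$.
\end{itemize}
Then the Reeb flow is periodic.
\end{theorem}
\begin{proof}
The closure of the Reeb flow in the isometry group is a torus $\T$ preserving the structure. Let $\mathfrak t$ be its Lie algebra. By Lemma \ref{Lemma:aut}, $\eta$ defines a linear form on $\mathfrak t$, with $\eta(\xi)=1$. It suffices to show that every $V\in\mathfrak t$ with $\eta(V)=0$ vanishes, for then $\T$ is a circle.

In case (a), $\eta(V)=0$ and $d\eta(V,\cdot)=0$ force $V$ to vanish on an open set. Being Killing, $V$ vanishes everywhere.

In case (b), $V$ is horizontal and projects onto Killing fields of the local quotients, so that
\[\tfrac12\Delta|V|^2=|\nabla^TV|^2-\Ric^T(V,V).\]
Integration gives $\nabla^TV=0$. Therefore $V^\flat=g(V,\cdot)$ is a closed $\T$-invariant $1$-form. We claim that every closed $\T$-invariant $1$-form $\theta$ vanishes on $\mathfrak t$. This will give $|V|^2=V^\flat(V)=0$.

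For $W\in\mathfrak t$ the function $\theta(W)$ is constant. Suppose $\theta(\xi)\ne0$. Then $\beta=\eta-\theta/\theta(\xi)$ is basic and $d\beta=d\eta$. Basic forms of degree $2m+1$ vanish, so
\[\eta\wedge(d\eta)^2\wedge\Phi^{m-2}=-d(\eta\wedge\beta\wedge d\eta\wedge\Phi^{m-2}).\]
On the other hand $(d\eta)^2=\frac12\sigma\wedge\bar\sigma$, so the left hand side is a nonzero constant multiple of $|\psi|^2\eta\wedge\Phi^m$. By Stokes' theorem $\psi=0$, which is excluded. Thus $\theta(\xi)=0$ for every $\theta$.

Every class in $H^1(M,\R)$ has an invariant representative. Hence the common kernel of the forms $\theta$ in $\mathfrak t$ is the kernel of the map $\mathfrak t=H_1(\T,\R)\to H_1(M,\R)$ induced by an orbit. This is a rational subspace, so it is the Lie algebra of a closed subtorus. As it contains $\xi$, it equals $\mathfrak t$.
\end{proof}

The use of Bochner's formula in (b) is modelled on the proof that null and negative Sasakian structures are quasi-regular \cite{BGM}. Some hypothesis is needed in the theorem, even for non cok\"ahler structures of constant rank.

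\begin{example}\label{Ex:irregular}
Fix an irrational number $t$. On $B=\C^3/\Z[i]^3$, with standard coordinates $(z_1,z_2,w)$, consider the complex structure for which $z_1$, $z_2$ and $z_3=w+t\bar z_2$ are holomorphic. The forms $\omega=\Re(dz_1\wedge dz_2)$ and $\gamma=\Re(dz_1\wedge d\bar w)$ are integral, and
\[\gamma+t\omega=\Re(dz_1\wedge d\bar z_3)\]
has type $(1,1)$. Let $P\to B$ be a principal $\R^2/\Z^2$-bundle with fundamental fields $E_1,E_2$ and connection $(\eta,\theta)$ such that $d\eta=\omega$, $d\theta=\gamma$. Let $M$ be the quotient of $P\times\CP^1$ by the second circle, acting on $\CP^1$ by rotations. The form $\eta$ and the field $\xi=E_1-tE_2$ descend to $M$, and $\eta(\xi)=1$.

The form $\theta+t\eta$ is basic for $\xi$ and has curvature of type $(1,1)$. So it makes the local quotients of $M$ by $\xi$ open subsets of holomorphic $\CP^1$-bundles over open subsets of $B$. The coupling form of the Fubini-Study metric with $\theta+t\eta$, plus a large multiple of a K\"ahler form of $B$, is a transverse K\"ahler form. Thus $M$ is a compact $9$-dimensional aqS manifold of constant rank $5$. Its Reeb flow is dense in a $2$-torus acting effectively.
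\end{example}

\section{The decomposition theorem}

We denote by $c_1(\D)\in H^2(M,\R)$ the first Chern class of the complex vector bundle $(\D,\f)$.

\begin{proposition}\label{Prop:metric}
Let $(M,\f,\xi,\eta,g)$ be a compact aqS manifold with $c_1(\D)=0$. Then there is a metric $g_0$ such that $(\f,\xi,\eta,g_0)$ is aqS and transversely Ricci-flat, and its operator $\psi_0$ satisfies $\nabla^T\psi_0=0$. In particular, the rank is constant.
\end{proposition}
\begin{proof}
The image of $c_1^B$ in $H^2(M,\R)$ is $c_1(\D)$, so $c_1^B$ is a multiple of $[d\eta]_B$. But $c_1^B\in H^{1,1}_B$, while $[d\eta]_B\in H^{2,0}_B\oplus H^{0,2}_B$. Hence $c_1^B=0$, and Theorem \ref{Thm:ElK} provides a Ricci-flat transverse K\"ahler metric $k_0$. Put $g_0=k_0+\eta\otimes\eta$. Since \eqref{eq:anti} does not involve the metric, the new structure is aqS. Integrating \eqref{eq:Bochner} we get $\nabla^T\psi_0=0$.
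\end{proof}

\subsection{Structures of maximal rank}

\begin{theorem}\label{Thm:maximal}
Let $\eta$ be a contact form on a compact manifold $M$, with Reeb vector field $\xi$. The following are equivalent:
\begin{itemize}
\item[(a)] $\eta$ is the $1$-form of an aqS structure $(\f,\xi,\eta,g)$;
\item[(b)] $\eta$ is the $1$-form of a double aqS-Sasakian structure $(\f_i,\xi,\eta,g_1)$;
\item[(c)] the Reeb flow is periodic, and $d\eta$ descends to one of the K\"ahler forms of a hyperk\"ahler structure on the orbifold $M/\xi$.
\end{itemize}
Given the structure in (a), the one in (b) can be chosen with $\f_2=\f$. In particular, every compact aqS manifold of maximal rank carries a null Sasakian $\eta$-Einstein structure with the same contact form.
\end{theorem}
\begin{proof}
Assume (a), so that $\dim M=4n+1$. The form $\sigma^n$ vanishes nowhere and trivializes the determinant of $\D^*$. Hence $c_1(\D)=0$. Let $g_0$ and $\psi_0$ be as in Proposition \ref{Prop:metric}. The operator $L=(-\psi_0^2)^{1/2}$ on $\D$ is positive definite, basic and transversely parallel, and it commutes with $\f$ and $\psi_0$. Extending it by $L\xi=0$, set
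\[g_1=g_0(L\cdot,\cdot)+\eta\otimes\eta.\]
The transverse part of $g_1$ is Hermitian and is parallel for the transverse connection of $g_0$, so it is K\"ahler. Thus $(\f,\xi,\eta,g_1)$ is aqS. From $d\eta=2g_1(\cdot,\psi_1\cdot)=2g_0(\cdot,\psi_0\cdot)$ we get $\psi_1=L^{-1}\psi_0$ on $\D$, whence $\psi_1^2|_\D=-I$. Therefore $(\f\psi_1,\f,\psi_1,\xi,\eta,g_1)$ is double aqS-Sasakian.

If (b) holds, the flow is periodic by Theorem \ref{Thm:periodic}. The transverse hyperk\"ahler structure descends to $M/\xi$, and a constant rescaling gives (c). If (c) holds, either of the other two K\"ahler structures is a transverse K\"ahler structure for which $d\eta$ is anti-invariant, and (a) follows. The last claim follows from (b) and \eqref{eq:Ric}, since hyperk\"ahler metrics are Ricci-flat.
\end{proof}

\subsection{Vanishing first Chern class}

\begin{theorem}\label{Thm:decomposition}
Let $M$ be a compact, non cok\"ahler, aqS manifold with $c_1(\D)=0$. Then the Reeb flow is periodic, the rank is a constant $4p+1$, and a finite cover of $M$ is diffeomorphic to $N\times Y$, where
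\begin{itemize}
\item[(i)] $Y$ is a compact K\"ahler manifold with trivial canonical bundle;
\item[(ii)] $N$ is a compact double aqS-Sasakian manifold of dimension $4p+1$, whose space of Reeb orbits is the product of a complex torus of even dimension and of irreducible hyperk\"ahler orbifolds.
\end{itemize}
\end{theorem}
\begin{proof}
By Proposition \ref{Prop:metric} the rank is constant and we may assume $\Ric^T=0$. The flow is then periodic by Theorem \ref{Thm:periodic}, and we normalize its period to be $1$.

The orbifold $X=M/\xi$ is Ricci-flat, so its canonical bundle is flat, with holonomy a character $\chi:\pi_1^{orb}(X)\to U(1)$. The image of $\chi$ is a finitely generated abelian group, so it becomes torsion-free on a finite cover of $X$. The local groups of this cover act with determinant $1$, hence contain no complex reflections. By Theorem \ref{Thm:Campana} there is a finite orbifold cover
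\[X'=T\times X_1\times\dots\times X_l\longrightarrow X.\]
The pull-back $M'\to X'$ of the circle orbibundle is a finite cover of $M$. In particular, $M'$ is a manifold.

Since the $X_j$ have no nonzero holomorphic $1$-forms, $\sigma=\sigma_T+\sum_j\sigma_j$, each summand being pulled back from the corresponding factor. Let $Z$ be the product of the $X_j$ with $\sigma_j\ne0$. These are irreducible hyperk\"ahler orbifolds on which $\sigma_j$ is nondegenerate. Let $Y_0$ be the product of the other $X_j$.

The form $\Re\sigma_T$ is translation invariant and has rational periods. Its kernel is therefore a rational subspace, which is complex by \eqref{eq:anti}. So it is tangent to a complex subtorus $T_0$, and $\sigma_T$ descends to a holomorphic symplectic form on $T_1=T/T_0$. Choosing a splitting $T\cong T_1\times T_0$ of real Lie groups, we obtain a diffeomorphism of orbifolds
\[X'\cong(T_1\times Z)\times Y,\qquad Y=T_0\times Y_0.\]
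Under it, $d\eta$ is the pull-back of the real part of a holomorphic symplectic form on the K\"ahler orbifold $T_1\times Z$.

Let $N$ be the restriction of $M'$ to $(T_1\times Z)\times\{y\}$, where $y$ is a regular point of $Y$. Then $M'$ and $N\times Y$ are circle orbibundles over $X'$ having connections with the same curvature. So they differ by a flat circle orbibundle, that is, by a character of $\pi_1^{orb}(X')=\pi_1(T)$. This group is free abelian, hence the character lifts to $\R$ and the flat bundle is smoothly trivial. It follows that $M'\cong N\times Y$ as orbifolds. Since $M'$ is a manifold, both $N$ and $Y$ have trivial local groups. Finally, $Y$ has trivial canonical bundle, while $N$ is aqS of maximal rank and Theorem \ref{Thm:maximal} applies to it.
\end{proof}

\subsection{Topological consequences}

\begin{corollary}\label{Cor:topology}
Let $M^{4n+1}$ be a compact aqS manifold of maximal rank, $n\ge1$. Then exactly one of the following holds:
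\begin{itemize}
\item[(i)] $M$ is finitely covered by a compact quotient of the Heisenberg group;
\item[(ii)] for some $0\le a<n$, the group $\pi_1(M)$ contains $\Z^{4a}$ with finite index, and the universal cover of $M$ is diffeomorphic to $\R^{4a}\times P$, with $P$ a compact simply connected double aqS-Sasakian manifold.
\end{itemize}
Moreover, for $1\le k\le2n$, the Betti number $b_k(M)$ is divisible by $4$ if $k$ is odd, and is at least $2$ if $k$ is even.
\end{corollary}
\begin{proof}
In Theorem \ref{Thm:decomposition} the factor $Y$ is a point, so a finite cover $N$ of $M$ fibers over $T_1\times Z$, with $\dim_\R T_1=4a$. If $Z$ is a point, $N$ is a principal circle bundle over a torus with invariant nondegenerate curvature, and (i) holds.

Otherwise $a<n$, and $N$ is a fiber bundle over $T_1$ whose fiber $P_0$ is a Boothby-Wang bundle over $Z$. Since $\pi_1^{orb}(Z)$ is trivial, $\pi_1(P_0)$ is generated by a generic Reeb orbit. It is finite, because the Euler class is nonzero in $H^2(Z,\R)$ and so $b_1(P_0)=0$. Thus $\pi_1(N)$ is a central extension of $\Z^{4a}$ by a finite cyclic group, and it contains $\Z^{4a}$ with finite index. The pull-back of $N$ to $\R^{4a}$ is a trivial bundle, so (ii) holds with $P$ the universal cover of $P_0$. The cases are exclusive, as $M$ is aspherical only in the first one.

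For the Betti numbers we use Wakakuwa's argument \cite{Wakakuwa} on the hyperk\"ahler orbifold $X=M/\xi$, with K\"ahler forms $\Omega_1,\Omega_2$ and $\Omega_3=d\eta$. The group $Sp(1)$ acts on harmonic $k$-forms, and $-1$ acts by $(-1)^k$. For $k$ odd the representation is therefore quaternionic, and $4$ divides $b_k(X)$. By the Gysin sequence and the hard Lefschetz theorem, for $k\le2n$ the space $H^k(M,\R)$ is isomorphic to the $\Omega_3$-primitive part of $H^k(X,\R)$, of dimension $b_k(X)-b_{k-2}(X)$. For $k=2j$ this part contains the real and imaginary parts of $(\Omega_1+i\Omega_2)^j$.
\end{proof}

\subsection{The five-dimensional case}

Recall that a Sasakian structure is null if $c_1^B=0$. A compact simply connected $5$-manifold admits a null Sasakian structure if and only if it is diffeomorphic to $\#k(S^2\times S^3)$ with $2\le k\le21$. For the necessity see \cite{BGM,Kollar} and \cite[\S10.3]{BG}. The existence for every such $k$ is \cite[Theorem 1.5]{CMST}.

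\begin{theorem}\label{Thm:five}
The Reeb flow of every compact, non cok\"ahler, aqS $5$-manifold is periodic. If the rank is maximal, the manifold is finitely covered by a compact quotient of the Heisenberg group or by
\[\#k(S^2\times S^3),\qquad 2\le k\le21.\]
Conversely, each of these manifolds admits an aqS structure of maximal rank.
\end{theorem}
\begin{proof}
At a point where $\psi\ne0$ its rank is $4$, so Theorem \ref{Thm:periodic}(a) gives the first claim. Assume that the rank is maximal. In case (ii) of Corollary \ref{Cor:topology} we have $a=0$, so the universal cover is compact and null Sasakian. This proves the second claim.

The Heisenberg group has a left invariant double aqS-Sasakian structure \cite[\S3.2]{DD}, which descends to its quotients. On $\#k(S^2\times S^3)$ choose a null Sasakian structure $(\f_3,\xi,\eta,g)$. By Theorem \ref{Thm:ElK}, after adding a basic $1$-form to $\eta$, we may assume it transversely Ricci-flat. The transverse connection on $\Lambda^{2,0}\D^*$ is then flat. Since the manifold is simply connected, this bundle has a nonzero parallel section, which is a basic form. So the transverse holonomy is contained in $SU(2)=Sp(1)$, and the transverse K\"ahler structure is part of a global transverse hyperk\"ahler structure. For each of the two other complex structures $d\eta$ is anti-invariant, and we get an aqS structure of maximal rank.
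\end{proof}

\section{AqS manifolds which are not quasi-Sasakian}
\subsection{Simply connected examples}

We first derive an obstruction to quasi-Sasakian structures which depends only on the cohomology algebra.

\begin{lemma}\label{Lemma:circle}
Let $M$ be a compact quasi-Sasakian manifold. Then $\mathbb S^1$ acts continuously on $H^*(M,\R)$ by automorphisms of graded algebras, in such a way that the product of any two invariant classes of odd degree is zero.
\end{lemma}
\begin{proof}
By \cite{CDMY}, the de Rham algebra of $M$ is quasi-isomorphic to $H^*_B\otimes\Lambda\langle y\rangle$, where $\deg y=1$, the differential vanishes on $H_B^*$, and $dy=[d\eta]_B$. Let $z\in\mathbb S^1$ act on $H^{r,s}_B$ by $z^{r-s}$ and trivially on $y$. This is an action by real algebra automorphisms. It commutes with the differential because $[d\eta]_B\in H^{1,1}_B$. By averaging, every invariant class has an invariant representative. Invariant elements of $H_B^*$ have even degree, so an invariant element of odd degree is a multiple of $y$. The claim follows from $y^2=0$.
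\end{proof}

As in \cite{Voisin}, we use a blow-up to record in the cup product enough classes of a torus to restrict its Hodge structures. Here the Euler class of the bundle will exclude the last remaining one.

\begin{theorem}\label{Thm:simply}
For every odd $d\ge21$ there is a compact simply connected aqS manifold of dimension $d$ whose real cohomology algebra is not isomorphic to that of any compact quasi-Sasakian manifold.
\end{theorem}
\begin{proof}
Write $d=2n_1+11$, with $n_1\ge5$, and put $n_2=n_3=n_4=1$. Cohomology has real coefficients unless otherwise stated.

\smallskip
\noindent\textit{Construction.} Let $F=\C^2/\Z[i]^2$, with coordinates $(z,w)$. The $4$-dimensional space $H^{1,1}(F,\R)$ is spanned by ample classes. Let $f_2,f_3,f_4:F\to\CP^1$ be the maps $\wp(z)$, $\wp(w)$, $\wp(z+w)$, where $\wp$ is the Weierstrass function of $\Z[i]$. They pull back the class of a point to three independent classes. Choose a very ample class outside their span. By generic projection to $\CP^5$, it is the hyperplane class of an embedding $f_1:F\to\CP^{n_1}$. Thus, if $h_i$ is the hyperplane class of $\CP^{n_i}$, the classes $f_i^*h_i$ form a basis of $H^{1,1}(F,\R)$.

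Let $\hat F$ be the blow-up of $F$ at its sixteen $2$-torsion points and $S=\hat F/\{\pm1\}$ the Kummer surface. It has Picard number $20$, so there is a primitive class $e\in H^2(S,\Z)$ of type $(2,0)+(0,2)$. Its pull-back to $\hat F$ comes from a nonzero class $e_F\in H^2(F)$ of the same type.

The map $\hat F\to S\times F$ is an embedding. Indeed, the second component is an isomorphism off the exceptional curves. Along these curves the kernel of its differential is their tangent line, and the first component embeds their union. Using the $f_i$, we embed $\hat F$ with codimension $r=n_1+3$ in
\[W=S\times\CP^{n_1}\times\CP^1\times\CP^1\times\CP^1.\]
Let $B$ be the blow-up of $W$ along $\hat F$, and $M\to B$ the principal circle bundle with Euler class $e$. Since $e$ is represented by the real part of a holomorphic $2$-form, $M$ is aqS. It has dimension $d$, and it is simply connected because $B$ is simply connected and $e$ is primitive in $H^2(B,\Z)$.

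Let $\e$ be the class of the exceptional divisor. By the blow-up formula \cite[Theorem 7.31]{VoisinBook},
\begin{equation}\label{eq:blowup}
H^*(B)=H^*(W)\oplus\bigoplus_{j=1}^{r-1}\e^jH^*(\hat F),
\end{equation}
where $\e^j\gamma$ stands for the direct image of the class $\e^{j-1}\gamma$ of the exceptional divisor. The algebra $H^*(W)$ acts on each summand $\e^jH^*(\hat F)$ through restriction, and $(\e^j\gamma)(\e^k\delta)=\e^{j+k}\gamma\delta$ for $j+k<r$. In particular, multiplication by $e$ preserves the summands. By the Gysin sequence, $H^*(B)/(e)$ is a subalgebra of $H^*(M)$. Since $H^1(B)=0$, this subalgebra contains the whole of $H^2(M)$, as well as the $4$-dimensional space
\[V=\e H^1(\hat F)=H^3(B)\cong H^1(F).\]
Let $\mathbb S^1$ act continuously on $H^*(M)$ by automorphisms of graded algebras. We show that it fixes $V$ pointwise and that $V\cdot V\ne0$. By Lemma \ref{Lemma:circle}, this will prove the theorem.

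\smallskip
\noindent\textit{The classes $h_i$ are fixed.} Write $\alpha\in H^2(M)$ as $\alpha=\beta+ch_i+c'\e$, with $\beta$ in the span of $H^2(S)/\R e$ and of the $h_l$, $l\ne i$. Suppose that $\alpha^{n_i+1}=0$ and $c\ne0$. Since $n_i+1<r$, the component of $\alpha^{n_i+1}$ in $\e^{n_i+1}H^0(\hat F)$ is $(c'\e)^{n_i+1}$, so $c'=0$. The coefficient of $h_i^{n_i}$ in $\alpha^{n_i+1}$ is then $(n_i+1)c^{n_i}\beta$, so $\beta=0$. Hence the ray $\R_{>0}h_i$ is open and closed in the invariant set $\{\alpha\ne0\mid\alpha^{n_i+1}=0\}$. Being connected, $\mathbb S^1$ preserves this ray. Being compact, it fixes $h_i$.

\smallskip
\noindent\textit{The class $\e$ is fixed and $V$ is invariant.} The class $h_1^3$ vanishes on the surface $\hat F$. Since $n_1\ge4$, multiplication by $h_1^3$ is injective in degree $2$ on both $H^*(W)$ and $H^*(W)/(e)$. So the annihilator of $h_1^3$ is $\R\e$, both in $H^2(B)$ and in $H^2(M)$. It follows that $\e$ is fixed.

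Now let $u\in H^3(M)$ satisfy $uh_1^3=0$. Its integral along the fibers is a class in $H^2(B)$ annihilated by $h_1^3$ and by $e$. It is therefore a multiple of $\e$, and it vanishes because $e\e=\e e_F\ne0$. By the Gysin sequence $u\in V$. Conversely $h_1^3V=0$. Thus $V$ is the annihilator of $h_1^3$ in $H^3(M)$, and it is invariant.

\smallskip
\noindent\textit{The action on $V$ is trivial.} The cup product $\Lambda^2V\to H^6(M)$ is equivariant. By \eqref{eq:blowup} it is identified with
\[H^2(F)\longrightarrow\e^2\big(H^2(\hat F)/\R e_F\big).\]
Its kernel is the line $\R e_F$. Its image has dimension $5$, so $V\cdot V\neq0$, and it contains the four independent fixed classes $\e^2h_i$. Hence, by complete reducibility, the trivial part of the $6$-dimensional representation $\Lambda^2V$ has dimension at least $5$. Nontrivial irreducible real representations of $\mathbb S^1$ have dimension $2$, so $\Lambda^2V$ is trivial. The kernel of $GL(V)\to GL(\Lambda^2V)$ is $\{\pm I\}$, and by connectedness $\mathbb S^1$ acts trivially on $V$.
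\end{proof}

\subsection{Aspherical examples}

We use two known results. The first is that the Cartwright-Steger surface $\Sigma$ is a smooth compact quotient of the complex $2$-ball with $h^{2,0}=1$, whose Picard number equals $h^{1,1}=3$ \cite{CKY}. So there is $e\in H^2(\Sigma,\Z)$ whose real class is nonzero and of type $(2,0)+(0,2)$. The second is Y.-T.~Siu's rigidity theorem \cite{Siu}: a continuous map from a compact K\"ahler manifold to $\Sigma$ which is nonzero on $H_4(\cdot,\R)$ is homotopic to a holomorphic or antiholomorphic map.

\begin{theorem}\label{Thm:aspherical}
For every odd $d\ge5$ there is a compact aspherical aqS manifold of dimension $d$ which is not homotopy equivalent to any compact quasi-Sasakian manifold.
\end{theorem}
\begin{proof}
Let $B$ be the product of $\Sigma$ with $(d-5)/2$ curves of genus $2$, and $M\to B$ the circle bundle with Euler class $e$. Then $M$ is aqS and aspherical. The group $\Gamma=\pi_1(B)$ is torsion-free and has trivial center. Hence the center of $G=\pi_1(M)$ is infinite cyclic, generated by the class $z$ of the fiber.

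Suppose that $M'$ is a compact quasi-Sasakian manifold homotopy equivalent to $M$, and let $\tilde M'$ be its universal cover. We recall an argument of Conner and Raymond \cite{CR}: a diffeomorphism of $\tilde M'$ of finite order which commutes with $G$ is the identity. Indeed, suppose it has prime order $q$. By Smith theory its fixed set is a $G$-invariant submanifold which is acyclic modulo $q$. The quotient of this set by $G$ has the homology modulo $q$ of $M'$, hence the same dimension, which is absurd.

Let $\T$ be the closure of the Reeb flow of $M'$. By the above, no circle in $\T$ lifts to a circle action on $\tilde M'$. So $\pi_1(\T)$ injects into the center of $G$, and $\T$ is a circle. Normalize the period to be $1$ and let $\tau_t$ be the lifted flow. Up to inverting $z$, we have $\tau_1=z^k$ with $k\ge1$. The map $z\tau_{-1/k}$ has finite order and commutes with $G$, so it is the identity, and $k=1$.

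The circle acts freely on $M'$. Indeed, its isotropy groups are finite. If $\tau_{a/b}(x)=\gamma x$ with $\gamma\in G$, then $\gamma^b=z^a$. As $\Gamma$ is torsion-free, $\gamma$ is a power of $z$, and $a/b\in\Z$.

Thus $M'$ is a principal circle bundle over a compact aspherical K\"ahler manifold $B'$ with fundamental group $G/\langle z\rangle=\Gamma$. Its Euler class $e'$ has type $(1,1)$. Both $e$ and $e'$ are, up to sign, the class of the central extension $G\to\Gamma$. So there is a homotopy equivalence $B'\to B$ pulling $e$ back to $\pm e'$, and $e'\ne0$ in real cohomology. By Siu's theorem the composition $B'\to B\to\Sigma$ is homotopic to a holomorphic or antiholomorphic map. Hence $e'$ has type $(2,0)+(0,2)$, a contradiction.
\end{proof}

\section{Ricci curvature properties}
\subsection{The $\eta$-Einstein condition}

An almost contact metric manifold is $\eta$-Einstein if $\Ric=\mu g+\nu\eta\otimes\eta$ for constants $\mu,\nu$. A cok\"ahler manifold has this property exactly when it is transversely Einstein. The following local result describes all the other aqS manifolds with this property.

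\begin{theorem}\label{Thm:eta}
A non cok\"ahler aqS manifold is $\eta$-Einstein if and only if, after a homothetic deformation, it is locally the product of a double aqS-Sasakian manifold and a K\"ahler-Einstein manifold with Einstein constant $-2$, possibly reduced to a point.
\end{theorem}
\begin{proof}
Such products are $\eta$-Einstein by \eqref{eq:Ric}. Conversely, let $M$ be $\eta$-Einstein. We work on a local K\"ahler quotient, with metric $k$, and we write $\nabla$ and $R$ for its connection and curvature. All tensors are extended complex linearly, and $R(X_1,X_2,X_3,X_4)=k(R(X_1,X_2)X_3,X_4)$. By \eqref{eq:Ric}, $|\psi|^2=\mu+\nu$ is constant and
\begin{equation}\label{eq:RicT}
\Ric^T=\mu k+2k(\psi\cdot,\psi\cdot).
\end{equation}
We will prove that $\nabla\sigma=0$. It is enough to do so on the dense open set where $\sigma$ has locally constant rank. There $E=\ker\sigma\subset T^{1,0}$ is a holomorphic involutive subbundle. Let $H$ be its Hermitian orthogonal complement, of complex rank $2p$.

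Since the Ricci form is closed, \eqref{eq:RicT} shows that the $(1,1)$-form with components $\sum_l\sigma_{il}\overline{\sigma_{jl}}$, in a unitary frame $\{Z_l\}$, is closed. As $\sigma$ is holomorphic and closed, this gives
\[0=\sum_l(\nabla_h\sigma_{il}-\nabla_i\sigma_{hl})\overline{\sigma_{jl}}=-\sum_l\overline{\sigma_{jl}}\,\nabla_l\sigma_{hi}.\]
The vectors $\sum_l\overline{\sigma_{jl}}Z_l$ span $H$. Hence $\sigma$ is parallel in the directions of $H\oplus\bar H$, and so are $E$ and $H$. In particular $H\oplus\bar H$ is involutive. For $Y,Y'\in H$, the operator $R(Y,\bar Y')$ thus preserves $E$ and $H$ and annihilates $\sigma$. Since $\sigma$ is nondegenerate on $H$, the operator has zero trace on $H$. Choose unitary frames $\{Y_i\}$ of $H$ and $\{U_a\}$ of $E$, and put $\mathcal R=\sum_iR(Y_i,\bar Y_i)$. By the pair symmetry of $R$,
\begin{equation}\label{eq:RH}
\mathcal R|_H=0.
\end{equation}

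Consider the second fundamental form $\alpha(X,V)=(\nabla_XV)_H$, where $V\in\Gamma(E)$ and $X$ is any complex vector. It vanishes for $X\in H$, and also for $X$ of type $(0,1)$ because $E$ is holomorphic. The latter fact also means that $\nabla_ZH\subset H$ for $Z$ of type $(1,0)$. On $E\times E$ the form $\alpha$ is symmetric, by involutivity. We use the Codazzi equation
\[(R(X,X')V)_H=(\nabla_X\alpha)(X',V)-(\nabla_{X'}\alpha)(X,V).\]
Let $Y\in\Gamma(H)$ and $U\in\Gamma(E)$. We have $R(Y,U)=0$ and $(\nabla_U\alpha)(Y,V)=-\alpha(\nabla_UY,V)=0$. Thus, as a section of $S^2E^*\otimes H$,
\begin{equation}\label{eq:alpha}
\nabla_Y\alpha=0.
\end{equation}
For $X=Y$ and $X'=\bar U$ the Codazzi equation gives $(R(Y,\bar U)V)_H=\alpha(\nabla_{\bar U}Y,V)$. Set
\[\alpha^i_{ab}=k(\alpha(U_a,U_b),\bar Y_i),\qquad P_{ab}=\sum_{i,c}\alpha^i_{ac}\overline{\alpha^i_{bc}}.\]
The $E$-component of $\nabla_{\bar U_b}Y_i$ is $-\sum_c\overline{\alpha^i_{bc}}\,U_c$. By the K\"ahler symmetries of $R$ we obtain
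\begin{equation}\label{eq:RE}
k(\mathcal RU_a,\bar U_b)=\sum_iR(Y_i,\bar U_b,U_a,\bar Y_i)=-P_{ab}.
\end{equation}
The trace of $\mathcal R$ on $T^{1,0}$ is $\sum_i\Ric^T(Y_i,\bar Y_i)$. So \eqref{eq:RicT}, \eqref{eq:RH} and \eqref{eq:RE} give $-|\alpha|^2=2p\mu+|\psi|^2$, and $|\alpha|^2$ is locally constant. We differentiate it twice along $H\oplus\bar H$, and use \eqref{eq:alpha} and the Ricci identity:
\[0=\sum_i\nabla^2_{Y_i,\bar Y_i}|\alpha|^2=\sum_i|\nabla_{\bar Y_i}\alpha|^2+\langle\mathcal R\cdot\alpha,\alpha\rangle.\]
Here $\mathcal R$ acts as a derivation and $\langle\cdot,\cdot\rangle$ is the Hermitian product. By \eqref{eq:RH} and \eqref{eq:RE},
\[\langle\mathcal R\cdot\alpha,\alpha\rangle=2\sum_{i,a,b,c}P_{ac}\,\alpha^i_{cb}\overline{\alpha^i_{ab}}=2\sum_{a,c}|P_{ac}|^2.\]
Therefore $P=0$, so $\alpha=0$, and $E$ and $H$ are parallel. For $U\in E$, the form $\nabla_U\sigma$ then has $E$ in its kernel, and it vanishes on $H\times H$ because $d\sigma=0$. This proves $\nabla\sigma=0$.

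By \cite[Theorem 5.2]{DD}, $M$ is locally the product of an aqS manifold of maximal rank and a K\"ahler manifold. The first factor has a parallel transverse holomorphic volume form, so it is transversely Ricci-flat. By \eqref{eq:RicT}, $\psi^2=\frac\mu2I$ on its horizontal distribution. Hence $\mu<0$, and after a homothetic deformation $\mu=-2$, which makes this factor double aqS-Sasakian. On the second factor \eqref{eq:RicT} reads $\Ric^T=-2k$.
\end{proof}

\begin{remark}
In the above proof $E$ defines a Riemannian foliation with complex leaves. Rigidity results for such foliations on K\"ahler manifolds, under different hypotheses, are due to P.-A.~Nagy \cite{Nagy}.
\end{remark}

\subsection{Lower bounds and parallel Ricci tensor}

The last two statements extend \cite[Propositions 4.18 and 4.19]{DD} and \cite[Theorems 4.16 and 5.4]{DD}, respectively.

\begin{theorem}
Let $M$ be a complete aqS manifold with $\Ric\ge-2\lambda^2g$, $\lambda\in\R$, and let $4p$ be the maximum of the rank of $\psi$. Then $\Ric(\xi,\xi)\le4p\lambda^2$. In particular, a complete aqS manifold with $\Ric\ge0$ is cok\"ahler.
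\end{theorem}
\begin{proof}
We may assume $p>0$. Put $u=|\psi|^2$. Since $|\psi^2|^2\ge u^2/4p$, equation \eqref{eq:Bochner2} gives $\frac12\Delta u\ge u^2/p-4\lambda^2u$. The function $v=(1+u)^{-1/2}$ therefore satisfies
\[3|\nabla v|^2-v\Delta v=\tfrac12v^4\Delta u\ge\frac{u^2/p-4\lambda^2u}{(1+u)^2}.\]
By the Omori-Yau maximum principle \cite{Yau}, there is a sequence along which $v\to\inf v$, $|\nabla v|\to0$ and $\liminf\Delta v\ge0$. Along it $u\to\sup u$ and the upper limit of the right hand side is nonpositive. Hence $\sup u\le4p\lambda^2$.
\end{proof}

The bound is attained, with $\lambda=1$, by double aqS-Sasakian manifolds.

\begin{proposition}
An aqS manifold with parallel Ricci tensor is cok\"ahler. In particular, this holds for Einstein and for locally symmetric aqS manifolds.
\end{proposition}
\begin{proof}
The Ricci operator $Q$ has constant eigenvalues and $Q\xi=|\psi|^2\xi$, so $|\psi|^2$ is constant. Differentiating this equation we get $Q\psi=|\psi|^2\psi$. Then \eqref{eq:Bochner2} gives $0\ge2|\psi|^4$.
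\end{proof}

\end{document}
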